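\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Mod}{\text{-}\mathsf{Mod}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\op}{\mathrm{op}}
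\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}

\numberwithin{equation}{section}

\begin{document}
\title{Silting and cosilting classes over finite-dimensional algebras are universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{t-structure, silting complex, cosilting complex, cotilting module, finite-dimensional algebra, derived category}
\subjclass[2020]{16E35, 16G10, 18G80}
\maketitle

\begin{abstract}
Over a finite-dimensional algebra, two-term cosilting complexes and cotilting modules of injective dimension one are governed by torsion pairs of finite-dimensional modules. It is natural to ask what restrictions finite dimension places on longer complexes.

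We show that, in characteristic zero, one extra term removes all of them. There is an explicit algebra $\Lambda$ of dimension $22$ such that, for every $n\geq 2$ and every countable $\Qbb$-algebra $R$, the poset of $n$-term cosilting classes of $R$ is an interval in the poset of $(n+1)$-term cosilting classes of $\Lambda^{\otimes(n+1)}$. The identification preserves and reflects compact generation, and finite-dimensional complexes do not distinguish the classes in the interval. There are parallel statements for silting, tilting and cotilting classes. They rest on an embedding of the module category of $R$ into that of $\Lambda^{\otimes(n+1)}$ which preserves $\Ext$-groups up to degree $n-2$.
\end{abstract}


\section{Introduction}

Marks and Vit\'oria \cite{MV} described the subcategories of the derived category of a ring that come from bounded silting and cosilting complexes. Silting classes are the intermediate classes defined by vanishing against compact objects, while cosilting classes are the co-intermediate classes that are cosuspended and definable. These descriptions hold over every ring. One would like to turn them into classifications for the rings of representation theory, and the following results point in that direction:
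\begin{itemize}
\item over a commutative noetherian ring and over a hereditary ring, all cosilting classes are compactly generated, and in the first case they are parametrised by chains of subsets of the prime spectrum (\cite{APST}, \cite{HN}, \cite{AH});
\item over a left noetherian ring, two-term cosilting classes are compactly generated and correspond to torsion pairs of finitely generated modules (see \cite{BuK}, \cite{AHT} and the survey \cite{A}).
\end{itemize}
The second statement underlies the recent work on torsion pairs for finite-dimensional algebras (see, for example, \cite{ALS}). Over general rings, both compact generation and the link with finitely presented modules break down already for two terms (\cite{Ba}, \cite[Example 3.12]{MV}).

Our aim is to determine on which side of this divide the longer complexes over finite-dimensional algebras fall. The answer is that, from three terms on, a single finite-dimensional algebra contains the (co)silting theory of all countable $\Qbb$-algebras at once.

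Let $k$ be a field of characteristic zero and let $\Lambda$ be the $22$-dimensional $k$-algebra given by the quiver with relations
\begin{equation}\label{quiver}
\xymatrix@C=3.5em{0\ar@<1.6ex>[r]^{x}\ar[r]|{y}\ar@<-1.6ex>[r]_{z}&1\ar@<1.6ex>[r]^{x}\ar[r]|{y}\ar@<-1.6ex>[r]_{z}&2\ar[r]^{p}&3}
\qquad xz=zx,\quad yz=zy,\quad yx-xy=z^2,\quad py=0.
\end{equation}
We call a $k$-algebra $R$ \textbf{admissible} if $\dim_kR\leq |k|$ and either $k$ is algebraic over $\Qbb$ or $R\cong k\otimes_\Qbb R_0$ for a $\Qbb$-algebra $R_0$. Thus, for $k=\Qbb$ or $k=\overline{\Qbb}$, the admissible algebras are all the countable ones. No finiteness, coherence or homological condition is imposed.

\begin{theorem*}
Let $n\geq 2$, put $A_n=\Lambda^{\otimes(n+1)}$, and let $R$ be any admissible $k$-algebra.
\begin{enumerate}
\item There is an exact, fully faithful, coproduct-preserving functor $R\Mod\to A_n\Mod$ that induces isomorphisms on $\Ext^i$ for all $i\leq n-2$.
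\item The poset of $n$-term cosilting classes in $\D(R)$ is isomorphic to an interval in the poset of $(n+1)$-term cosilting classes in $\D(A_n)$. The isomorphism preserves and reflects compact generation, and all classes in the interval contain the same complexes with finite-dimensional cohomologies.
\item The poset of $n$-term silting classes in $\D(R^{\op})$ is isomorphic to an interval in the poset of $(n+1)$-term silting classes in $\D(A_n^{\op})$.
\end{enumerate}
Moreover, there is a finite-dimensional algebra $\Gamma_n$ of finite global dimension, independent of $R$, such that the posets in \textup{(2)} and \textup{(3)} are also intervals of $n$-cotilting classes over $\Gamma_n$ and of $n$-tilting classes over $\Gamma_n^{\op}$, respectively.
\end{theorem*}

The statement collects Theorem \ref{thm cosilting} and Corollaries \ref{cor Ext}, \ref{cor silting} and \ref{cor cotilting}. For $n=2$ it says that a classification of the $2$-cotilting modules over the one algebra $\Gamma_2$ would contain a classification of the cosilting modules over every admissible algebra. The extra term cannot be saved in this case, by the second result recalled above. The theorem also transports phenomena from non-noetherian rings to finite-dimensional algebras; see Example \ref{ex}. Our method is confined to characteristic zero (Remark \ref{final}).

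Part (1) has two kinds of predecessors. The classical embeddings into the module category of a wild algebra (see, for example, \cite{Br}) control homomorphisms but not extensions, and so they do not identify intervals of torsion pairs or of t-structures. Neeman, Ranicki and Schofield \cite{NRS} showed that each finitely presented algebra is Morita equivalent to a universal localisation of a finite-dimensional algebra. This controls $\Ext^1$, but the finite-dimensional algebra depends on the presentation, and they show that higher extensions need not be preserved. Part (1) treats all admissible algebras simultaneously and reaches any prescribed degree. It may be compared with Leary's theorem \cite{Le} that every countable group embeds in a group of type $FP_2$.

The proof has three steps. First, repeated subdivision of a nerve turns the complexes over $R$ with cohomology in a fixed range into representations of a power of an infinite star-shaped poset. All the information about $R$ goes into a set of maps to be inverted. Secondly, inverting the arrows $z$ in $\Lambda$ produces the Weyl algebra, as in \cite{NRS}. Its delta modules form an infinite family of orthogonal exceptional objects, and we use them as the arms of the star. Thirdly, an interval of t-structures, together with its definable and its compactly generated members, is determined by one $\infty$-category attached to its endpoints.

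These steps occupy Sections 2, 3 and 4. The last of them ends with the passage to tilting and cotilting modules, for which we use the module categories of complexes studied in \cite{MV}.

\medskip

\noindent\textbf{Notation.}
The field $k$ has characteristic zero, modules are left modules, and subcategories are full and closed under isomorphisms. We regard the derived category $\D(A)$ as a stable $\infty$-category \cite{Lu2}, with mapping spaces $\Map$ and $\Hom=\pi_0\Map$. Triangles are cofibre sequences, $\Xcal*\Ycal$ is the class of middle terms of triangles $X\to W\to Y$ with $X$ in $\Xcal$ and $Y$ in $\Ycal$, and $\Loc(\Xcal)$ is the localising subcategory generated by $\Xcal$. The symbols $\D^{\leq m}$, $\D^{\geq m}$, $\D^{[0,m]}$ and $\tau_{\leq m}$, $\tau_{>m}$ refer to cohomological degrees. For a small category $\Pcal$, a $\Pcal$-module is a functor from $\Pcal$ to $k$-vector spaces, $P_a$ is the projective module represented by the object $a$, and $\D(\Pcal)=\Fun(\Pcal,\D(k))$ is the derived category of $\Pcal$-modules.

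Let $\Sigma$ be a set of maps between finitely generated projective modules, and write $C_\sigma$ for the cone of $\sigma$. A complex $X$ is \textbf{$\Sigma$-local} if $\Hom(\sigma,H^jX)$ is bijective for all $\sigma$ in $\Sigma$ and all $j$. The $\Sigma$-local objects of $\D^{[0,m]}$ form the subcategory $\D^{[0,m]}_\Sigma$. By the long exact sequence of a cone, $X$ is $\Sigma$-local if and only if $\Hom(C_\sigma,X[j])=0$ for all $\sigma$ and $j$, and
\begin{equation}\label{local}
\Hom(C_\sigma,X[j])=0\ \text{ for all }\sigma\in\Sigma\text{ and }j\leq m+1\quad\Longrightarrow\quad \tau_{\leq m}X\text{ is $\Sigma$-local.}
\end{equation}


\section{Algebras seen as posets}

Throughout this section we fix $m\geq 0$ and write $\Dcal=\D^{[0,m]}(k)$.

\subsection{Subdivision}
It is well known that every $\infty$-category is a localisation of a poset (see \cite{BK}). We need to bound the dimension of the poset and to keep track of linear conditions, so we give the argument.

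\begin{definition}
Let $Y$ be a simplicial set. A \textbf{linear condition} on functors $F\colon Y\to\Dcal$ asks for a finite matrix
$$\textstyle\bigoplus_jF(u_j)\longrightarrow\bigoplus_iF(w_i)$$
to be invertible. Here the $u_j$ and $w_i$ are given vertices, and the $(i,j)$-entry is a given $k$-linear combination of maps $F(e)$, for possibly degenerate edges $e$ from $u_j$ to $w_i$. Empty sums are allowed. A subcategory of $\Fun(Y,\Dcal)$ is \textbf{linear} if it is defined by a set of linear conditions.
\end{definition}

If $Y$ is the nerve of a category $\Pcal$, then Yoneda's lemma shows that every linear subcategory has the form $\D^{[0,m]}_\Sigma(\Pcal)$.

For a semi-simplicial set $X$, let $X^+$ be the simplicial set obtained by freely adding degeneracies. Let $\el(X)$ be the category whose objects are the simplices of $X$, with one arrow from a $j$-simplex $s$ to the corresponding face of $s$ for each non-empty subset of $\{0,\dots,j\}$. Sending a simplex to its first vertex defines a map $\pi\colon N(\el(X))\to X^+$.

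\begin{lemma}\label{subdivision}
If $X$ is finite-dimensional, then $\pi^*\colon\Fun(X^+,\Dcal)\to\Fun(\el(X),\Dcal)$ is fully faithful, and the essential image of each linear subcategory is linear.
\end{lemma}
\begin{proof}
Let $W$ be the set of arrows of $\el(X)$ given by subsets containing $0$. We claim that $\pi^*$ is an equivalence onto the subcategory of functors inverting $W$. Both $X\mapsto X^+$ and $X\mapsto N(\el(X))$ preserve colimits and monomorphisms. By induction on the skeleta, it is therefore enough to treat the standard $j$-simplex. In that case $\el(X)$ is the poset of non-empty subsets of $\{0,\dots,j\}$ under reverse inclusion, and $\pi$ takes minima. This functor has the fully faithful left adjoint $i\mapsto\{i,\dots,j\}$, and $W$ is the set of arrows that it inverts. The claim follows.

Inverting $W$ is a set of linear conditions, so it remains to translate a linear condition on $F$, given by a matrix $\mu$, into one on $F'=\pi^*F$. A non-degenerate edge $e$ from $u$ to $w$ gives arrows $s_e\colon e\to u$ and $t_e\colon e\to w$ in $\el(X)$, where $s_e$ lies in $W$ and $F(e)=F'(t_e)F'(s_e)^{-1}$. For each such $e$ occurring in the $j$-th column of $\mu$, add a summand $F'(e)$, with coordinate $\xi_{j,e}$, to the source of $\mu$, and add a summand $F'(u_j)$ to the target. Write $\xi_j$ for the old coordinates. Let the new component of the map be $F'(s_e)\xi_{j,e}-\xi_j$, and in the old components replace $F(e)\xi_j$ by $F'(t_e)\xi_{j,e}$. Since $F'(s_e)$ is invertible, Gaussian elimination shows that the enlarged matrix is invertible if and only if $\mu$ is.
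\end{proof}

\subsection{The posets $\Pcal_d$}
Let $\Pcal_1$ be the poset $k\sqcup\{\infty\}$ whose only non-identity arrows are $a\to\infty$ for $a$ in $k$. Put $\Pcal_d=\Pcal_1^{\,d}$, and write $\infty$ also for the terminal object of $\Pcal_d$.

\begin{proposition}\label{poset}
Let $R$ be admissible and let $d=m+3$. There are a set $\Sigma$ of maps between finitely generated projective $\Pcal_d$-modules, containing $0\to P_\infty$, and an equivalence of $\infty$-categories
$$\Xi\colon \D^{[0,m]}(R)\longrightarrow \D^{[0,m]}_\Sigma(\Pcal_d).$$
For each $a$ in $\Pcal_d$, the functor $X\mapsto(\Xi X)(a)$ is a finite direct power of the forgetful functor to $\Dcal$.
\end{proposition}
\begin{proof}
Put $r=m+2$. If $k$ is algebraic over $\Qbb$, let $R_0$ be $R$ regarded as a $\Qbb$-algebra. Otherwise choose $R_0$ with $R\cong k\otimes_\Qbb R_0$. Let $\Ccal$ be the category of free right $R_0$-modules $R_0^j$, $j\geq0$. It has at most $|k|$ arrows.

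\emph{Step 1: from $R$ to $\Ccal$.} The $\infty$-category of functors from $\Ccal$ to spectra that preserve finite products is $\D(R_0)$, where a complex $X$ corresponds to $R_0^j\mapsto X^j$ (\cite[Proposition 1.3.3.14]{Lu2} and \cite[Remark C.1.5.9]{Lu3}). Now pass to $k$-module objects. In characteristic zero, the smash product of the Eilenberg--Mac Lane spectra of $k$ and $R_0$ is that of $k\otimes_\Qbb R_0$. Hence $\D^{[0,m]}(k\otimes_\Qbb R_0)$ is equivalent to the subcategory of product-preserving functors in $\Fun(\Ccal,\Dcal)$, which is linear.

If $k$ is algebraic over $\Qbb$, the kernel of $k\otimes_\Qbb k\to k$ is generated by idempotents $\varepsilon$. Then $R$ is the central localisation of $k\otimes_\Qbb R_0$ at the elements $1-\varepsilon$. So $\D(R)$ is the subcategory of $\D(k\otimes_\Qbb R_0)$ on which these elements act invertibly, and this is again a set of linear conditions. In both cases we have identified $\D^{[0,m]}(R)$ with a linear subcategory of $\Fun(\Ccal,\Dcal)$.

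\emph{Step 2: from $\Ccal$ to a finite-dimensional semi-simplicial set.} Let $\Ccal^+$ be obtained from $\Ccal$ by adjoining a new identity $1_c$ to each object $c$. The elements $1_c-\mathrm{id}_c$ are idempotents that annihilate $k\Ccal$ on both sides, so the category algebra $k\Ccal^+$ is the product of $k\Ccal$ and their span. Thus $\Fun(\Ccal,\Dcal)$ is the subcategory of $\Fun(\Ccal^+,\Dcal)$ where all $F(\mathrm{id}_c)$ are invertible.

Let $X_0$ be the semi-simplicial set of strings of at most $r$ composable arrows of $\Ccal$, identities included. Then $X_0^+$ is the $r$-skeleton of $N(\Ccal^+)$. For $j>r$, extending a functor along $\partial\Delta^j\subseteq\Delta^j$ amounts to contracting a $(j-2)$-sphere in a mapping space. The mapping spaces of $\Dcal$ and of $\Fun(\Delta^1,\Dcal)$ are $m$-truncated and $j-2>m$, so the space of such extensions is contractible (compare \cite[Section 2.3.4]{Lu1}). Hence $\Fun(\Ccal^+,\Dcal)\to\Fun(X_0^+,\Dcal)$ is an equivalence. Since $X_0^+$ contains all edges, $\D^{[0,m]}(R)$ is a linear subcategory of $\Fun(X_0^+,\Dcal)$.

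\emph{Step 3: three subdivisions.} If $X$ has dimension at most $r$, then the non-identity arrows of $\el(X)$ lower the dimension of simplices. So the strings of non-identity arrows form a semi-simplicial set $X'$ of dimension at most $r$, and $N(\el(X))=(X')^+$. Put $X_1=X_0'$, $X_2=X_1'$ and $\Ecal=\el(X_2)$. Three applications of Lemma \ref{subdivision} identify $\D^{[0,m]}(R)$ with a linear subcategory of $\Fun(\Ecal,\Dcal)$.

The objects in a string in $X_1$ have distinct dimensions, so different subsets give different faces. Therefore $\el(X_1)$ is a poset, and $\Ecal$ is the poset of its non-empty chains under reverse inclusion. Such a chain contains at most one simplex of $X_1$ of each dimension $0,\dots,r$. Choose an injection of the set of simplices of $X_1$ into $k$. To a chain we assign the tuple whose $i$-th entry is its member of dimension $i$, or $\infty$ if there is none. As $d=r+1$, this identifies $\Ecal$ with a subposet of $\Pcal_d\setminus\{\infty\}$, and every arrow of $\Pcal_d$ starting in $\Ecal$ ends in $\Ecal\cup\{\infty\}$.

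\emph{Step 4: extension by zero.} Right Kan extension from $\Ecal$ to $\Ecal\cup\{\infty\}$, followed by left Kan extension to $\Pcal_d$, assigns $0$ to every new object, because the relevant comma categories are empty. It identifies $\Fun(\Ecal,\Dcal)$ with the subcategory of $\Fun(\Pcal_d,\Dcal)$ of functors vanishing outside $\Ecal$. These vanishing conditions are linear and include $F(\infty)=0$. This yields $\Sigma$ and $\Xi$. Steps 2--4 only restrict functors and extend them by zero, which gives the last assertion.
\end{proof}


\section{Posets seen as modules}

\subsection{The algebra $\Lambda$}
We compose paths in \eqref{quiver} from right to left, so that a $\Lambda$-module is a diagram $M_0\to M_1\to M_2\to M_3$. The indecomposable projective modules have the following bases:
\begin{align*}
\Lambda e_0&:\ e_0;\ \ x,\,y,\,z;\ \ y^2,\,yx,\,yz,\,x^2,\,xz,\,z^2;\ \ px^2,\,pxz,\,pz^2, & \Lambda e_2&:\ e_2;\ \ p,\\
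\Lambda e_1&:\ e_1;\ \ x,\,y,\,z;\ \ px,\,pz, & \Lambda e_3&:\ e_3.
\end{align*}
For $j=0,1$, right multiplication by $z$ is a monomorphism $\Lambda e_{j+1}\to\Lambda e_j$. Let $Z_j$ be its cokernel. Right multiplication by $x$ sends the basis $e_1,x,y,px$ of $Z_1$ to the elements $x,x^2,yx,px^2$ of the basis $e_0,x,y,y^2,yx,x^2,px^2$ of $Z_0$. We obtain an exact sequence
\begin{equation}\label{point}
0\longrightarrow Z_1\longrightarrow Z_0\longrightarrow Q\longrightarrow 0,
\end{equation}
where $Q=(k,k,k,0)$, with $y$ acting as $1$ and $x,z$ as $0$.

To a $\Pcal_1$-module $V$, with structure maps $\varphi_a\colon V(a)\to V(\infty)$, we associate the $\Lambda$-module $M=\Psi V$ with
$$M_0=M_1=M_2=\bigoplus_{a\in k}k[t]\otimes V(a),\qquad M_3=V(\infty),$$
where, on the summand indexed by $a$,
$$z=1,\qquad y=t,\qquad x=a-\tfrac{d}{dt},\qquad p(f\otimes v)=f(0)\varphi_a(v).$$
The relations \eqref{quiver} hold, and $k[t]$ is the delta module at the point $a$ over the Weyl algebra. At each vertex, $\Psi$ is a coproduct of evaluation functors. Hence $\Psi=E\otimes_{\Pcal_1}-$ for a bimodule $E$ that is projective on the right, with $E_a=\Psi P_a$.

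Explicitly, $E_\infty=\Lambda e_3$ and $E_a=(k[t],k[t],k[t],k)$ for $a$ in $k$. Let $F_i$ be the space of polynomials of degree at most $i$. For $i\geq0$ we have submodules
$$E_a^{(i)}=(F_{i-1},F_i,F_{i+1},k)\subseteq E_a.$$
The modules $G_a=E_a^{(0)}$ and $G_\infty=E_\infty$ form a sub-bimodule $G$ of $E$.

\begin{lemma}\label{base}
The following statements hold.
\begin{enumerate}
\item For $a$ in $k$, there is a projective resolution $0\to\Lambda e_2\xrightarrow{\,\cdot(x-az)\,}\Lambda e_1\to G_a\to0$.
\item For all $a$ in $\Pcal_1$, the module $E_a/G_a$ lies in $\Loc(Z_0,Z_1)$.
\item For every $\Pcal_1$-module $V$, the map $V\to\RHom_\Lambda(G,\Psi V)$ induced by $G\subseteq E$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): The module $G_a$ is generated by the polynomial $1$ at vertex $1$, which is killed by $x-az$. Right multiplication by $x-az$ is injective on $\Lambda e_2$, and its cokernel has dimension $4=\dim G_a$.

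(2): For $a$ in $k$, the module $E_a$ is the union of the $E_a^{(i)}$, and $E_a^{(i+1)}/E_a^{(i)}\cong Q$. Now use \eqref{point}.

(3): The assertion is clear at $\infty$. By (1), $\RHom_\Lambda(G_a,\Psi V)$ is the two-term complex given by the operator $x-a$ on $\bigoplus_bk[t]\otimes V(b)$. For $b\neq a$, this operator acts on the $b$-th summand as a non-zero scalar plus a locally nilpotent map, so it is bijective there. For $b=a$ it acts as $-d/dt$. In characteristic zero this is surjective with kernel $1\otimes V(a)$.
\end{proof}

\subsection{Tensor powers}
Fix $d\geq1$ and put $A=\Lambda^{\otimes d}$. From now on $G\subseteq E$ denote the $d$-th tensor powers of the bimodules above, so that $G_a=G_{a_1}\otimes\dots\otimes G_{a_d}$ for $a$ in $\Pcal_d$. We consider the functors
$$\Psi=E\otimes_{\Pcal_d}-\colon\D(\Pcal_d)\to\D(A)\qquad\text{and}\qquad\Phi=\RHom_A(G,-)\colon\D(A)\to\D(\Pcal_d).$$
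Let $\Zcal$ be the set of modules $\Lambda^{\otimes(i-1)}\otimes Z_j\otimes\Lambda^{\otimes(d-i)}$, for $1\leq i\leq d$ and $j=0,1$. Each of them is the cone of a map between finitely generated projective $A$-modules. We call a complex \textbf{$z$-local} if it is local for these maps, that is, if the arrows $z$ of every tensor factor act bijectively on its cohomologies.

The functor $\Psi$ is exact on modules and takes values in $z$-local complexes. Every $G_a$ is a finite-dimensional module of finite projective dimension. Therefore $\Phi$ preserves coproducts and $\D^{\geq0}$, and its left adjoint $G\otimes^{\mathbf L}_{\Pcal_d}-$ preserves compact objects and $\D^{\leq0}$. The unit of this adjunction and the inclusion $G\subseteq E$ give a natural map $\eta_V\colon V\to\Phi\Psi V$.

\begin{proposition}\label{embedding}
The following statements hold.
\begin{enumerate}
\item The map $\eta_V$ is an isomorphism for all $V$ in $\D(\Pcal_d)$.
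\item If $Y$ is $z$-local, then $f\mapsto\Phi(f)\eta_V$ is an equivalence $\Map(\Psi V,Y)\to\Map(V,\Phi Y)$. In particular, $\Psi$ is fully faithful.
\item If $V$ is a $\Pcal_d$-module and $K$ is a non-zero $z$-local submodule of $\Psi V$, then $H^0\Phi K\neq0$.
\item If $Y$ is $z$-local and has finite-dimensional cohomologies, then $(\Phi Y)(a)=0$ for all $a\neq\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1): Both functors preserve triangles and coproducts, so we may take $V=P_a$. This is a tensor product of $\Pcal_1$-modules, and the assertion follows from Lemma \ref{base}(3) and the K\"unneth formula.

(2): The module $E_a/G_a$ has a finite filtration whose factors are tensor products with one factor $E_{a_i}/G_{a_i}$. By Lemma \ref{base}(2), it lies in $\Loc(\Zcal)$. Since the $P_a$ generate $\D(\Pcal_d)$, the cone of $G\otimes^{\mathbf L}V\to\Psi V$ lies in $\Loc(\Zcal)$ for every $V$. It has no non-zero maps to any shift of $Y$, so the assertion follows by adjunction.

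(3): This is a form of Kashiwara's lemma (compare \cite[Section 1.6]{HTT}). As $K$ is $z$-local, it is non-zero at some vertex $v=(v_1,\dots,v_d)$ with all $v_i$ in $\{1,3\}$. For each $i$ with $v_i=1$, the arrows of the $i$-th factor give an operator $z_i^{-1}x_i$ on $(\Psi V)_v$ that preserves $K_v$. These operators commute, and $(\Psi V)_v$ is the sum of their joint generalised eigenspaces, with eigenvalues in $k$. Hence $K_v$ contains a joint eigenvector. Let $a_i$ be its eigenvalue if $v_i=1$, and let $a_i=\infty$ otherwise. By Lemma \ref{base}(1), the eigenvector defines a non-zero map $G_a\to K$.

(4): Let $M$ be a finite-dimensional $z$-local module, and let $v$ be a vertex with $v_i\neq3$ for some $i$. Using $z_i$ as an identification, we get operators on $M_v$ with $y_ix_i-x_iy_i=1$. Taking traces gives $M_v=0$. If $a_i\neq\infty$, then the projective resolution of $G_a$ only involves vertices with $v_i\in\{1,2\}$, so $\RHom_A(G_a,Y)=0$.
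\end{proof}


\section{Silting and cosilting classes}

\subsection{Intervals of t-structures}
We write t-structures as pairs $(\Ucal,\Vcal)$ with $\Ucal[1]\subseteq\Ucal$, $\Hom(\Ucal,\Vcal)=0$ and $\Ucal*\Vcal=\D(B)$, where $B$ is a ring, and we order them by inclusion of the coaisles $\Vcal$. For a set $\Scal$ of compact objects closed under $[1]$, the class $\Scal^{\perp_0}=\{X\mid\Hom(\Scal,X)=0\}$ is a coaisle (\cite[Theorem 4.3]{AI}). Such coaisles are called \textbf{compactly generated}, and they are closed under filtered colimits.

The following lemma is known (compare \cite[Theorem 4.5]{PS}).

\begin{lemma}\label{ind}
If $(\Ucal,\Vcal)$ is compactly generated, then every object of $\Ucal$ is a filtered colimit of compact objects lying in $\Ucal$.
\end{lemma}
\begin{proof}
Let $\Kcal$ consist of the compact objects in $\Ucal$. It is closed under finite colimits and extensions. For $X$ in $\Ucal$, the $\infty$-category of maps $K_i\to X$ with $K_i$ in $\Kcal$ is thus filtered. Let $C_i$ be the cone of $K_i\to X$ and let $C=\colim C_i$, an object of $\Ucal$. A map from an object $K$ of $\Kcal$ to $C$ factors through some $C_i$. The pullback $K_j=X\times_{C_i}K$ is an extension of $K$ by $K_i$, so it lies in $\Kcal$. Moreover $C_j$ is the cone of $K\to C_i$. Hence the map $K\to C$ is zero. It follows that $C$ lies in $\Ucal\cap\Vcal=0$.
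\end{proof}

Intervals of t-structures were related to torsion pairs in \cite{T} and \cite{AET}. We need a version that also detects finiteness conditions.

\begin{definition}
Let $\Wcal$ be an $\infty$-category with a zero object. A \textbf{torsion pair} in $\Wcal$ is a pair $(\Xcal,\Ycal)$ of subcategories such that $\Map(X,Y)$ is contractible for all $X$ in $\Xcal$ and $Y$ in $\Ycal$, and every object $W$ lies in a sequence $X\to W\to Y$, with $X$ in $\Xcal$ and $Y$ in $\Ycal$, that is both a fibre and a cofibre sequence in $\Wcal$. For a set of objects $\Scal$, we write $\Scal^\perp$ for the class of all $W$ such that $\Map(S,W)$ is contractible for every $S$ in $\Scal$.
\end{definition}

\begin{proposition}\label{window}
Let $(\Ucal_0,\Vcal_0)$ and $(\Ucal_1,\Vcal_1)$ be compactly generated t-structures in $\D(B)$ with $\Vcal_1\subseteq\Vcal_0$, and put $\Wcal=\Ucal_1\cap\Vcal_0$. Then
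$$(\Ucal,\Vcal)\mapsto(\Xcal,\Ycal)=(\Ucal\cap\Wcal,\Vcal\cap\Wcal)$$
is an isomorphism from the poset of t-structures with $\Vcal_1\subseteq\Vcal\subseteq\Vcal_0$ to the poset of torsion pairs in $\Wcal$. Moreover:
\begin{enumerate}
\item $\Vcal$ is closed under filtered colimits if and only if $\Ycal$ is closed under filtered colimits in $\Wcal$;
\item $\Vcal$ is compactly generated if and only if $\Ycal=\Scal^\perp$ for a set $\Scal$ of compact objects of the $\infty$-category $\Wcal$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\lambda$ be the reflection onto $\Vcal_0$ and $\rho$ the coreflection onto $\Ucal_1$. Their defining triangles show that $\lambda(\Ucal_1)\subseteq\Wcal$ and $\rho(\Vcal_0)\subseteq\Wcal$. All four classes $\Ucal_i,\Vcal_i$ are closed under filtered colimits. Hence so is $\Wcal$, and $\lambda$ and $\rho$ commute with filtered colimits.

We first check that the sequences $X\to W\to Y$ that are both fibre and cofibre sequences in $\Wcal$ are the triangles with terms in $\Wcal$. One inclusion is clear. For the other, let $F$ be the fibre of $W\to Y$ and $C$ the cone of $X\to W$, both taken in $\D(B)$. Then $F$ lies in $\Vcal_0$ and $C$ lies in $\Ucal_1$, so $X=\rho F$ and $Y=\lambda C$. The cone of $X\to F$ is the fibre of $C\to Y$. It lies in $\Vcal_1\cap\Ucal_0=0$, as required.

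Let $(\Ucal,\Vcal)$ lie in the interval and let $U\to W\to V$ be the approximation triangle of an object of $\Wcal$. Then $U$ lies in $\Vcal[-1]*\Wcal\subseteq\Vcal_0$ and $V$ lies in $\Wcal*\Ucal[1]\subseteq\Ucal_1$. So $U$ and $V$ lie in $\Wcal$, and $(\Xcal,\Ycal)$ is a torsion pair. Moreover, the triangle defining $\rho$ gives
\begin{equation}\label{recover}
\Vcal=\Ycal*\Vcal_1=\{X\in\Vcal_0\mid\rho X\in\Ycal\}.
\end{equation}

Conversely, given a torsion pair $(\Xcal,\Ycal)$, put $\Ucal=\Ucal_0*\Xcal$ and $\Vcal=\Ycal*\Vcal_1$. All mapping spaces from $\Ucal$ to $\Vcal$ are contractible, and $\D(B)=\Ucal_0*\Wcal*\Vcal_1=\Ucal*\Vcal$. Suppose that $\Map(T,-)$ is contractible on $\Vcal$, and take a triangle $U\to T\to V$ with $U$ in $\Ucal$ and $V$ in $\Vcal$. Then $\Map(V,V)$ is contractible, so $V=0$ and $T$ lies in $\Ucal$. With the dual argument, this shows that $\Ucal$ and $\Vcal$ are each other's orthogonals for mapping spaces. Thus $(\Ucal,\Vcal)$ is a t-structure in the interval. The same argument gives $\Ucal\cap\Wcal=\Xcal$ and $\Vcal\cap\Wcal=\Ycal$. This proves the bijection, and (1) follows from \eqref{recover}.

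We turn to (2). For a compact object $K$ of $\D(B)$ lying in $\Ucal_1$, we have $\Map(\lambda K,W)\simeq\Map(K,W)$ for all $W$ in $\Wcal$. So $\lambda K$ is compact in $\Wcal$, and the condition is necessary.

For sufficiency, let $S$ be compact in $\Wcal$. By Lemma \ref{ind}, $S=\lambda S$ is a filtered colimit of objects $\lambda K$ as above. Hence $S\oplus S'\cong\lambda K$ for some $K$ and $S'$. Let $\epsilon$ be the endomorphism of $\lambda K$ that projects onto $S'$. Applying Lemma \ref{ind} to the fibre of $K\to\lambda K$, we write $\lambda K$ as a filtered colimit of compact objects $K_j$ in $\Ucal_1$, each of which is the cone of a map from an object of $\Ucal_0$ to $K$. In particular, $\lambda K_j\cong\lambda K$. The composite $K\to\lambda K\xrightarrow{\epsilon}\lambda K$ factors through a map $g\colon K\to K_j$. Its cone $K_S$ is compact and lies in $\Ucal_1$. For $W$ in $\Wcal$, the map $\Map(g,W)$ is identified with $\Map(\epsilon,W)$, and taking fibres gives
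$$\Map(K_S,W)\simeq\Map(S,W)\times\Omega\Map(S,W).$$
This is contractible if and only if $\Map(S,W)$ is. Finally, $\Map(K_S,X)\simeq\Map(K_S,\rho X)$ for all $X$. If $\Ycal=\Scal^\perp$, then \eqref{recover} shows that $\Vcal$ is the orthogonal of the compact generators of $(\Ucal_0,\Vcal_0)$ and the objects $K_S[i]$, for $S$ in $\Scal$ and $i\geq0$.
\end{proof}

\subsection{The cosilting case}
A \textbf{cosilting class} is a class $\{X\mid\Hom(X,C[i])=0\text{ for all }i>0\}$ for a bounded cosilting complex $C$, and it determines $C$ up to equivalence. We call it \textbf{$n$-term} if it lies between $\D^{\geq n-1}$ and $\D^{\geq0}$. Equivalently, $C$ can be taken to be a complex of injective modules in degrees $0,\dots,n-1$. We use the following description.

\begin{theorem}\label{known}\textup{(\cite[Proposition 3.10 and Theorem 3.14]{MV}, \cite[Theorem 4.6]{L})}
A subcategory of $\D(B)$ lying between $\D^{\geq n-1}$ and $\D^{\geq 0}$ is a cosilting class if and only if it is the coaisle of a t-structure and is closed under filtered colimits.
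\end{theorem}

We can now prove the central part of the main theorem.

\begin{theorem}\label{thm cosilting}
Let $n\geq2$, let $A=\Lambda^{\otimes(n+1)}$ and let $R$ be admissible. There are compactly generated $(n+1)$-term cosilting classes $\Vcal_1\subseteq\Vcal_0$ in $\D(A)$ and an isomorphism between
\begin{itemize}
\item the poset of coaisles in $\D(R)$ lying between $\D^{\geq n-1}$ and $\D^{\geq0}$, and
\item the poset of coaisles in $\D(A)$ lying between $\Vcal_1$ and $\Vcal_0$.
\end{itemize}
It preserves and reflects both the property of being a cosilting class and that of being compactly generated. Moreover, $\Vcal_0$ and $\Vcal_1$ contain the same complexes with finite-dimensional cohomologies.
\end{theorem}
\begin{proof}
Put $m=n-2$ and $d=n+1=m+3$, and take $\Sigma$ and $\Xi$ from Proposition \ref{poset}. Define
\begin{align*}
\Vcal_0&=\{X\in\D^{\geq0}\mid\Hom(Z,X[j])=0=\Hom(C_\sigma,\Phi X[j])\text{ for all }Z\in\Zcal,\ \sigma\in\Sigma,\ j\leq m+1\},\\
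\Vcal_1&=\{X\in\Vcal_0\mid\Phi X\in\D^{\geq m+1}\}.
\end{align*}
The class $\Vcal_0$ is the orthogonal of the compact objects $A[j]$ for $j\geq1$, together with $Z[-j]$ and $(G\otimes^{\mathbf L}C_\sigma)[-j]$ for $j\leq m+1$. For $\Vcal_1$ one adds the objects $G_a[-j]$ for $j\leq m$. Both sets are closed under $[1]$ and contained in $\D^{\leq m+1}$. Hence $\Vcal_0$ and $\Vcal_1$ are compactly generated coaisles between $\D^{\geq n}$ and $\D^{\geq0}$. Let $\Ucal_0$ and $\Ucal_1$ be their aisles. We claim that
\begin{equation}\label{claim}
\Ucal_1\cap\Vcal_0=\Psi\bigl(\D^{[0,m]}_\Sigma(\Pcal_d)\bigr).
\end{equation}
We use two facts about an object $X$ of $\Vcal_0$. By \eqref{local}, $\tau_{\leq m}X$ is $z$-local and $\tau_{\leq m}\Phi X$ is $\Sigma$-local. Also, since $\Phi\tau_{>m}X$ lies in $\D^{\geq m+1}$, we have $\tau_{\leq m}\Phi\tau_{\leq m}X\cong\tau_{\leq m}\Phi X$.

Let $V$ lie in $\D_\Sigma^{[0,m]}(\Pcal_d)$. Then $\Psi V$ lies in $\D^{[0,m]}$ and is $z$-local, and $\Phi\Psi V\cong V$ is $\Sigma$-local. So $\Psi V$ lies in $\Vcal_0$. For $X$ in $\Vcal_1$, Proposition \ref{embedding}(2) gives
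$$\Hom(\Psi V,X)\cong\Hom(\Psi V,\tau_{\leq m}X)\cong\Hom(V,\Phi\tau_{\leq m}X)\cong\Hom(V,\tau_{\leq m}\Phi X)=0.$$
Thus $\Psi V$ lies in $\Ucal_1$, which proves one inclusion in \eqref{claim}.

Now let $X$ be any object of $\Vcal_0$ and put $V=\tau_{\leq m}\Phi X$, an object of $\D^{[0,m]}_\Sigma(\Pcal_d)$. The truncation map $V\to\Phi X$ factors through $\Phi\tau_{\leq m}X$. By Proposition \ref{embedding}(2), it equals $\Phi(u)\eta_V$ for some map $u\colon\Psi V\to X$. We complete $u$ to a triangle
\begin{equation}\label{triangle}
\Psi V\overset{u}{\longrightarrow}X\longrightarrow X'\longrightarrow\Psi V[1]
\end{equation}
and show that $X'$ lies in $\Vcal_1$.

The kernel $K$ of $H^0u$ is a $z$-local submodule of $\Psi H^0V$, since $H^0X$ is $z$-local. On $\D^{\geq0}$ the functor $H^0\Phi$ is the left exact functor $\Hom_A(G,H^0(-))$, and $H^0\Phi(u)$ is an isomorphism. Hence $H^0\Phi K=0$, and $K=0$ by Proposition \ref{embedding}(3). So $X'$ lies in $\D^{\geq0}$. As $\Psi V$ is $z$-local and $\Phi\Psi V$ is $\Sigma$-local, the groups $\Hom(Z,X'[j])$ and $\Hom(C_\sigma,\Phi X'[j])$ agree with those of $X$. So $X'$ lies in $\Vcal_0$. Finally, $\Phi X'\cong\tau_{>m}\Phi X$ by Proposition \ref{embedding}(1). Therefore $X'$ lies in $\Vcal_1$, and \eqref{triangle} is the approximation triangle of $X$ for $(\Ucal_1,\Vcal_1)$. If $X$ lies in $\Ucal_1$, then $X'=0$. This proves \eqref{claim}.

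Since $\Psi$ is fully faithful, we obtain an equivalence of $\infty$-categories
$$\Psi\Xi\colon\ \D^{\leq m}(R)\cap\D^{\geq0}(R)\longrightarrow\Ucal_1\cap\Vcal_0.$$
We apply Proposition \ref{window} to the coaisles $\D^{\geq m+1}\subseteq\D^{\geq0}$ in $\D(R)$ and to $\Vcal_1\subseteq\Vcal_0$ in $\D(A)$. Torsion pairs, filtered colimits and compact objects are all invariant under equivalences. This gives the isomorphism of posets and, with Theorem \ref{known}, its two properties.

Lastly, suppose that $X$ in $\Vcal_0$ has finite-dimensional cohomologies. By Proposition \ref{embedding}(4), the object $V\cong\tau_{\leq m}\Phi\tau_{\leq m}X$ vanishes away from $\infty$. It also vanishes at $\infty$, because $\Sigma$ contains $0\to P_\infty$. Hence $V=0$ and $X$ lies in $\Vcal_1$.
\end{proof}

The equivalence used in the proof also gives the embedding of module categories.

\begin{corollary}\label{cor Ext}
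With the same notation, $\Psi\Xi$ restricts to an exact, fully faithful, coproduct-preserving functor $R\Mod\to A\Mod$ that induces isomorphisms on $\Ext^i$ for $i\leq n-2$.
\end{corollary}
\begin{proof}
By the last assertion of Proposition \ref{poset}, $\Xi$ sends modules to modules, and it is exact and preserves coproducts on them. The same holds for $\Psi$. For a module $M$ and $i\leq m$, the object $M[-i]$ is the $i$-fold loop object of $M$ in $\D^{[0,m]}$. Hence $\Psi\Xi(M[-i])\cong(\Psi\Xi M)[-i]$. Now use that $\Ext^i(M,N)=\Hom(M[-i],N)$ and that $\Psi\Xi$ is fully faithful.
\end{proof}

\subsection{The silting case}
A silting class is \textbf{$n$-term} if it lies between $\D^{\leq-n+1}$ and $\D^{\leq0}$. By \cite[Theorem 3.6]{MV}, these are the classes in that range of the form $\Scal^{\perp_0}$, for a set $\Scal$ of compact objects closed under $[-1]$.

\begin{corollary}\label{cor silting}
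With the notation of Theorem \ref{thm cosilting}, the poset of $n$-term silting classes in $\D(R^{\op})$ is isomorphic to an interval in the poset of $(n+1)$-term silting classes in $\D(A^{\op})$.
\end{corollary}
\begin{proof}
For a $k$-algebra $B$ and a set $\Scal$ of compact objects in $\D(B)$, put $\Scal^*=\RHom_B(\Scal,B)$. A complex lies in $\Scal^{\perp_0}$ if and only if its $k$-dual lies in $(\Scal^*)^{\perp_0}$, and symmetrically (\cite[Section 2.3]{AH}). Hence $\Scal^{\perp_0}\mapsto(\Scal^*)^{\perp_0}$ is an isomorphism from the poset of compactly generated $n$-term cosilting classes in $\D(B)$ to the poset of $n$-term silting classes in $\D(B^{\op})$. Since $\Vcal_0$ and $\Vcal_1$ are compactly generated, the result follows from Theorem \ref{thm cosilting}.
\end{proof}

\subsection{Tilting and cotilting classes}
Let $A=\Lambda^{\otimes(n+1)}$, and let $\Gamma_n$ be the finite-dimensional algebra whose modules are the complexes of $A$-modules concentrated in degrees $0,\dots,n$. Up to a shift of degrees, it is the algebra $AQ_{n+1}/I$ of \cite[Section 2.2]{MV}. Its quiver has no oriented cycles, so it has finite global dimension. For a class $\Ncal$ of $\Gamma_n$-modules, ${}^\perp\Ncal$ and $\Ncal^\perp$ now denote the orthogonal classes with respect to all positive $\Ext$-groups. A cotilting class over $\Gamma_n$ is of \textbf{cofinite type} if it equals ${}^\perp\Ncal$ for a set $\Ncal$ of finite-dimensional modules. By $k$-duality, this is the usual definition by vanishing of $\mathrm{Tor}$.

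\begin{corollary}\label{cor cotilting}
Let $R$ be admissible.
\begin{enumerate}
\item The poset of $n$-term cosilting classes in $\D(R)$ is isomorphic to an interval in the poset of all cotilting classes over $\Gamma_n$. The classes in the interval are $n$-cotilting and contain the same finite-dimensional modules. The compactly generated cosilting classes correspond to those of cofinite type.
\item The poset of $n$-term silting classes in $\D(R^{\op})$ is isomorphic to an interval, consisting of $n$-tilting classes, in the poset of all tilting classes over $\Gamma_n^{\op}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\Ical$ be the class of $\Gamma_n$-modules whose components are injective $A$-modules. We use the following facts from \cite[Lemmas 2.4 and 2.5, Example 2.9, Theorem 2.10]{MV}.
\begin{itemize}
\item[(a)] For $N$ in $\Ical$ and $j>0$, we have $\Ext^j_{\Gamma_n}(M,N)\cong\Hom_{\D(A)}(M,N[j])$. In particular, $N$ has injective dimension at most $n$.
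\item[(b)] The cotilting modules in $\Ical$ correspond, up to equivalence, to the $(n+1)$-term cosilting complexes over $A$.
\item[(c)] If $\Ccal_0$ is the class of $\Gamma_n$-modules that lie in $\D^{\geq n}$ as complexes, then $\Ccal_0^\perp=\Ical$.
\end{itemize}
By (a) and (b), an $(n+1)$-term cosilting class $\Vcal$ gives the $n$-cotilting class $\Ccal(\Vcal)$ of all $\Gamma_n$-modules lying in $\Vcal$. A complex $X$ in $\D^{\geq0}$ lies in $\Vcal$ if and only if $\tau_{\leq n}X$ does, and the latter is represented by a $\Gamma_n$-module. So $\Vcal\mapsto\Ccal(\Vcal)$ is an order embedding. By (b) and (c), its image consists of all cotilting classes containing $\Ccal_0$. It therefore sends intervals to intervals.

For (1), it remains to show that $\Vcal$ is compactly generated if and only if $\Ccal(\Vcal)$ is of cofinite type. The Nakayama functor $\nu$ gives a correspondence $K\mapsto N=\nu K[-1]$ between complexes of finitely generated projective $A$-modules in degrees $-1,\dots,n-1$ and finite-dimensional modules in $\Ical$. By (a), $\Ext_{\Gamma_n}^{j+1}(M,N)$ is dual to $\Hom(K[j],M)$ for all $j\geq0$.

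Suppose that $\Vcal$ is compactly generated. Its generators lie in $\D^{\leq n-1}$, and deleting their components in degrees below $-1$ does not change the maps to objects of $\D^{\geq0}$. So $\Ccal(\Vcal)={}^\perp\Ncal$ for the corresponding set $\Ncal$. Conversely, if $\Ccal(\Vcal)={}^\perp\Ncal$ for a set of finite-dimensional modules, then $\Ncal\subseteq\Ical$ by (c). The corresponding complexes $K$, together with $A[1]$, generate an $(n+1)$-term cosilting class $\Vcal'$ with $\Ccal(\Vcal')=\Ccal(\Vcal)$. Hence $\Vcal=\Vcal'$.

Statement (2) follows from (1) and the proof of Corollary \ref{cor silting}. Indeed, duality is an inclusion-preserving bijection between $n$-tilting classes over $\Gamma_n^{\op}$ and $n$-cotilting classes of cofinite type over $\Gamma_n$, for every value of the dimension bound (see \cite{AHT} or \cite[Chapter 15]{GT}).
\end{proof}

\begin{example}\label{ex}
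We illustrate the transfer with idempotent ideals, following the idea of \cite{Ba}. Let
$$R=k\bigl[x_i^{1/2^j}\mid i,j\in\mathbb N\bigr]/(x_i\mid i\in\mathbb N),$$
an admissible local algebra. For $J\subseteq\mathbb N$, the roots of the $x_i$ with $i$ in $J$ generate a proper idempotent ideal $I_J$. The class
$$\Vcal_J=\{X\in\D^{\geq0}\mid I_JH^0X=0\}$$
is a two-term cosilting class with aisle $\{X\in\D^{\leq0}\mid I_JH^0X=H^0X\}$. By Nakayama's lemma, the compact objects of this aisle lie in $\D^{\leq-1}$. So $\Vcal_J$ is compactly generated only if $J$ is empty. By Corollary \ref{cor cotilting}, the Boolean lattice of all subsets of $\mathbb N$ embeds into the poset of $2$-cotilting classes over $\Gamma_2$. All the resulting classes have the same finite-dimensional modules, and exactly one of them is of cofinite type.
\end{example}

\begin{remark}\label{final}
\begin{enumerate}
\item Some bound on the dimension of $R$ is necessary. There are at most $2^{|k|}$ definable subcategories of $\D(A)$, while the algebra $k^J$ has at least $2^{|J|}$ two-term cosilting classes.
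\item In Corollary \ref{cor Ext}, the tensor power has to grow with $n$, since each $\Lambda^{\otimes d}$ has finite global dimension. We do not know the smallest exponent that works.
\item Characteristic zero is used in Step 1 of Proposition \ref{poset}, in Lemma \ref{base}(3) and in Proposition \ref{embedding}(4). We make no claim in positive characteristic.
\end{enumerate}
\end{remark}


\begin{thebibliography}{APST}

\bibitem[AET]{AET} T. Adachi, H. Enomoto and M. Tsukamoto, \emph{Intervals of $s$-torsion pairs in extriangulated categories with negative first extensions}, Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023).

\bibitem[AI]{AI} T. Aihara and O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. \textbf{85} (2012).

\bibitem[A]{A} L. Angeleri H\"ugel, \emph{Silting objects}, Bull. Lond. Math. Soc. \textbf{51} (2019).

\bibitem[AHT]{AHT} L. Angeleri H\"ugel, D. Herbera and J. Trlifaj, \emph{Tilting modules and Gorenstein rings}, Forum Math. \textbf{18} (2006).

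\bibitem[AH]{AH} L. Angeleri H\"ugel and M. Hrbek, \emph{Parametrizing torsion pairs in derived categories}, Represent. Theory \textbf{25} (2021).

\bibitem[ALS]{ALS} L. Angeleri H\"ugel, R. Laking and F. Sentieri, \emph{Mutation of torsion pairs for finite-dimensional algebras}, arXiv:2602.15798.

\bibitem[APST]{APST} L. Angeleri H\"ugel, D. Posp\'i\v{s}il, J. \v{S}\v{t}ov\'i\v{c}ek and J. Trlifaj, \emph{Tilting, cotilting, and spectra of commutative noetherian rings}, Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem[BK]{BK} C. Barwick and D. M. Kan, \emph{Relative categories: another model for the homotopy theory of homotopy theories}, Indag. Math. \textbf{23} (2012).

\bibitem[Ba]{Ba} S. Bazzoni, \emph{Cotilting and tilting modules over Pr\"ufer domains}, Forum Math. \textbf{19} (2007).

\bibitem[Br]{Br} S. Brenner, \emph{Decomposition properties of some small diagrams of modules}, Symposia Math. \textbf{13} (1974).

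\bibitem[BuK]{BuK} A. B. Buan and H. Krause, \emph{Cotilting modules over tame hereditary algebras}, Pacific J. Math. \textbf{211} (2003).

\bibitem[GT]{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and endomorphism algebras of modules}, 2nd ed., de Gruyter, 2012.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[HN]{HN} M. Hrbek and T. Nakamura, \emph{Telescope conjecture for homotopically smashing t-structures over commutative noetherian rings}, J. Pure Appl. Algebra \textbf{225} (2021).

\bibitem[L]{L} R. Laking, \emph{Purity in compactly generated derivators and t-structures with Grothendieck hearts}, Math. Z. \textbf{295} (2020).

\bibitem[Le]{Le} I. J. Leary, \emph{Subgroups of almost finitely presented groups}, Math. Ann. \textbf{372} (2018).

\bibitem[Lu1]{Lu1} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

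\bibitem[Lu2]{Lu2} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Lu3]{Lu3} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[MV]{MV} F. Marks and J. Vit\'oria, \emph{Silting and cosilting classes in derived categories}, J. Algebra \textbf{501} (2018); numbering as in arXiv:1704.06484.

\bibitem[NRS]{NRS} A. Neeman, A. Ranicki and A. Schofield, \emph{Representations of algebras as universal localizations}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004).

\bibitem[PS]{PS} D. Posp\'i\v{s}il and J. \v{S}\v{t}ov\'i\v{c}ek, \emph{On compactly generated torsion pairs and the classification of co-t-structures for commutative noetherian rings}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem[T]{T} A. Tattar, \emph{Torsion pairs and quasi-abelian categories}, Algebr. Represent. Theory \textbf{24} (2021).

\end{thebibliography}

\end{document}
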